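\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Reconstruction of hyperelliptic curves from their invariants]
{Reconstruction of hyperelliptic curves from their invariants:
arbitrary genus, small characteristic and optimal degree}
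\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In any characteristic other than $2$, we reconstruct every hyperelliptic
  curve of genus $g$, whatever its automorphism group, from explicit
  invariants of degree $O(g^2)$. We also show that a non-singular Mestre
  conic, when there is one, can be built from covariants of degree $O(g^2)$.
  In each odd characteristic both exponents are optimal. In characteristic
  $2$ no quadratic bound holds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Invariants of binary forms are the usual coordinates on the moduli space of
hyperelliptic curves. Over an algebraically closed field $K$ of characteristic
$p\ne2$, a curve of genus $g$ has an equation $y^2=f(x,z)$, where $f$ has
degree $n=2g+2$ and simple roots, and its isomorphism class is the
$\GL_2(K)$-orbit of $f$. To compute with these coordinates one needs a list of
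invariants which separates the curves, and a way of going back from their
values to an equation.\smallskip

The standard way back is due to Mestre~\cite{Mes91}. Three covariants of
order $2$ define a conic whose coefficients are invariants. If this conic is
non-singular, a second plane curve cuts out the branch points on it. Cardona
and Quer~\cite{CQ05} treated the genus $2$ curves with extra-automorphisms.
Lercier and Ritzenthaler~\cite{LR12} reconstructed all the curves of genus $3$
when $p=0$ or $p>7$, by a computer-assisted study of each of the eleven
automorphism strata. They found by Gr\"obner bases that a curve with no
extra-automorphism has a non-singular conic, and they asked for a conceptual
proof valid in any genus.\smallskip

Since then, Basson~\cite{Bas15} has dealt with genus $3$ in characteristics
$2$, $3$ and $7$, and Bouchet~\cite{Bou24} has extended Mestre's method to
generic forms in any number of variables. The survey~\cite{BLRS} reports
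reconstruction in genus $4$ for generic curves only, and lists genus $3$ in
characteristic $5$ as open. In characteristic $0$, the existence of a
non-singular conic follows from general facts on the values of covariants
along a closed orbit~\cite{Pan02}, and Jordan's bound $n^6$ for the degrees
of generators~\cite{KW99} makes it effective. These arguments use complete
reducibility, which fails in positive characteristic.\smallskip

We give here one method for all genera, all automorphism groups and all
$p\neq2$, and we determine how fast the degrees have to grow. The results are
the following.\smallskip
\begin{itemize}
\item There is an explicit list of invariants of degree less than
  $2\cdot10^9\,n^2$ from whose values \emph{every} hyperelliptic curve of
  genus $g$ is reconstructed by linear algebra
  (Theorem~\ref{th:reconstruction}). Curves with automorphisms of order $p$
  are included. A variant uses polynomially many invariants and field
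  operations (Proposition~\ref{prop:poly}).\smallskip
\item A non-singular Mestre conic exists if and only if the stabilizer of $f$
  in $\SL_2(K)$ is $\{\pm1\}$. It can then be built from covariants of degree
  less than $2\cdot10^7\,n^2$ (Theorem~\ref{th:conic}).\smallskip
\item Both bounds are optimal up to the constant. For each odd $p$ there are
  infinitely many $g$ for which the invariants of degree at most $2g^2/5$ do
  not separate the curves, and a quadratic lower bound also holds for the
  conics (Theorem~\ref{th:lower}).\smallskip
\item The hypothesis $p\ne2$ cannot be removed. In characteristic $2$, degree
  at least $g^3/7$ is needed when $g\ge4$ is a power of $2$
  (Theorem~\ref{th:two}).\smallskip
\end{itemize}

The proof of the upper bounds has three steps. We replace the Reynolds
operator by a truncated Haar integral, reduced modulo $p$
(Section~\ref{sec:inv}). We then study the models of $f$ which vanish at
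$\infty$, $0$ and $1$. There are about $n^3$ of them, but a curve of degree
$\delta$ contains only $O(n^2\delta)$, and this implies that polynomials of
degree $O(n^2)$ give almost all the functions of corresponding growth on the
orbit of $f$ (Section~\ref{sec:models}). Finally, the equations of the orbit
are read off from the kernel of a matrix of invariants
(Section~\ref{sec:rec}).

Several ingredients are borrowed. Taking a determinant on a Steinberg module
is Haboush's idea~\cite{Hab75}, and the freeness of this module over a group
of translations is exploited by Elmer and Kohls in~\cite{EK14}.
Lemma~\ref{lem:interpolation} adapts the analysis of Hilbert functions by
Bigatti, Geramita and Migliore~\cite{BGM94}. Recovering a support from the
kernel of a moment matrix goes back to Prony, and we also use the flat
extension technique of Curto and Fialkow~\cite{CF96}.\bigskip

\noindent{\bf Notation and convention.}
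The field $K$ is algebraically closed of characteristic $p\geq0$, and $p\ne2$
except in Section~\ref{sec:two}. When $p=0$, the only `power of $p$' is $1$
and Sylow $p$-subgroups are trivial. We fix $g\ge2$ and put $n=2g+2$.
Invariants and covariants are taken with respect to $G=\SL_2(K)$. We have not
tried to make the constants small.

\section{Invariants and integration}\label{sec:inv}

\subsection{Terminology}

Let $V_e$ be the space of forms of degree $e$ in $x,z$. An element
$\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of $G$
acts on it by $\gamma\cdot F=F\circ\gamma^{-1}$. A \emph{covariant} with
values in a $G$-module $M$ is an equivariant polynomial map $V_n\to M$. It has
\emph{order} $e$ if $M=V_e$. We denote by $R_e$ the space of polynomial
functions of degree at most $e$ on $V_n$.

Let $A(e)$ be the space of functions on $G$ given by polynomials in $a,b,c,d$
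all of whose terms have even degree at most $ne$. It is stable under
translations and under $\gamma\mapsto\gamma^{-1}$. The union $A$ of the $A(e)$
is an integral domain.

Until the end of Section~\ref{sec:rec}, $f\in V_n$ is a form with simple
roots. For $P\in R_e$ we put
$$P_f(\gamma)=P(f\circ\gamma),\qquad \ff_e=\{P_f : P\in R_e\}\subset A(e).$$
Let $H\subset G/\{\pm1\}$ be the stabilizer of the form $f$ itself (not of
the line $Kf$). It is a subgroup of the reduced automorphism group of
$y^2=f$. The elements of $\ff_e$ are invariant under left translation by $H$,
and so is
$$\Tr\varphi:\ \gamma\mapsto\sum_{h\in H}\varphi(h\gamma)\qquad(\varphi\in A).$$
Let $s$ be the order of a Sylow $p$-subgroup $H_p$ of $H$. All our conclusions
depend only on the orbit of $f$, so we may assume that
$$H_p=\left\{\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right] : t\in T\right\}$$
for an additive subgroup $T\subset K$ of order $s$. This group acts freely on
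$\PP^1\setminus\{\infty\}$. Hence $s\le n$, and $H_p$ acts freely on the
ordered pairs of distinct roots of $f$. We put
$$m=\lceil n^2/s\rceil .$$

\subsection{An integral in characteristic $p$}

\begin{lemma}\label{lem:haar}
  For every integer $r\ge1$ there are $\rho=\rho(r)\in\{10r,20r,40r\}$ and a
  linear form $\int_r$ on $A(2\rho)$, defined over the prime field, which is
  invariant under left translations and does not vanish on $A(\rho)$.
\end{lemma}
\begin{proof}
  The Haar integral on $\mathrm{SU}_2$ is given by
  \begin{equation}\label{eq:haar}
    (ad)^i(bc)^j\longmapsto\int_0^1u^i(u-1)^j\,du ,
  \end{equation}
  all other monomials being sent to $0$. It vanishes on the multiples of
  $ad-bc-1$ and, by Zariski density, it is invariant under
  $\SL_2(\mathbb C)$. If $p=0$, we take this form and $\rho=10r$.

  Let $p\ge3$. With $N=5nr$, the three intervals $(n\rho/2+1,\,n\rho+1]$ are
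  $(N+1,2N+1]$, $(2N+1,4N+1]$ and $(4N+1,8N+1]$. As $p^2>8$, they do not all
  contain a power of $p$. We take the first $\rho$ whose interval contains
  none. Let $Q$ be the largest power of $p$ with $Q\le n\rho+1$. On
  monomials of degree at most $2n\rho$, the product of~\eqref{eq:haar} by $Q$
  takes values in $\ZZ_{(p)}$, and we let $\int_r$ be its reduction modulo
  $p$. Invariance is a family of identities in the torsion-free ring
  $\ZZ_{(p)}[\SL_2]$, so it survives reduction. Finally $Q\le n\rho/2+1$,
  hence $(ad)^{Q-1}\in A(\rho)$, and $\int_r(ad)^{Q-1}=1$.
\end{proof}

By invariance, if $\varphi\in A(e)$ and $\psi\in A(e')$ with $e+e'\le2\rho$,
then
\begin{equation}\label{eq:adjoint}
  \int_r\varphi\,\Tr\psi=\int_r\psi\,\Tr\varphi .
\end{equation}

\begin{lemma}\label{lem:nondeg}
  For every non-zero $\xi\in A(2r)$ there is $\varphi\in A(\rho+2r)$ such
  that $\int_r\xi\varphi\ne0$.
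\end{lemma}
\begin{proof}
  Suppose not. Write $\xi(\gamma'\gamma)=\sum_i\xi_i(\gamma')\eta_i(\gamma)$
  with $\xi_i,\eta_i\in A(2r)$ and the $\xi_i$ linearly independent. By left
  invariance, $\int_r\eta_i\varphi=0$ for all $i$ and all
  $\varphi\in A(\rho+2r)$. Choose $\gamma_0$ with $\xi(\gamma_0)\neq0$. We
  multiply the identity
  $\xi(\gamma_0)=\sum_i\xi_i(\gamma_0\gamma^{-1})\eta_i(\gamma)$ by any
  element of $A(\rho)$ and integrate. This shows that $\int_r$ vanishes on
  $A(\rho)$, a contradiction.
\end{proof}

\subsection{Fundamental covariants and invariants}

Let $M$ be a finite-dimensional $G$-module whose matrix coefficients lie in
$A(e)$, let $\mu\in M$ and let $P\in R_{2\rho-e}$. By left invariance,
\begin{equation}\label{eq:cov}
  C_{P,\mu}:\ F\longmapsto\int_rP(F\circ\gamma)\;\gamma\cdot\mu
\end{equation}
is a covariant with values in $M$. It is homogeneous of degree $\deg P$ if $P$
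is homogeneous.

Let $\sigma\le n$ be a power of $p$. We apply this to $M=\End(V_{\sigma-1})$,
whose matrix coefficients lie in $A(2)$, and to
$\mu:U\mapsto U(1,0)\,x^{\sigma-1}$. Taking determinants gives the following
invariants.

\begin{definition}\label{def:inv}
  Put $r_\sigma=3\cdot10^5\lceil n^2/\sigma\rceil$ and
  $\rho_\sigma=\rho(65r_\sigma)$. For $P$ homogeneous of degree at most
  $2\rho_\sigma-4$ and $F\in V_n$, let $I_{\sigma,P}(F)$ be the determinant of
  the endomorphism
  $$U\longmapsto\int_{65r_\sigma}P(F\circ\gamma)\;U(a,c)\,(d\cdot x-b\cdot z)^{\sigma-1}$$
  of $V_{\sigma-1}$. The \emph{fundamental list} consists of the
  $I_{\sigma,P}$ for which $P$ is a monomial in the coefficients.
\end{definition}

The invariant $I_{\sigma,P}$ is homogeneous of degree
$$\sigma\deg P\le 80\cdot65\,\sigma r_\sigma\le1.56\cdot10^9(n^2+n)<2\cdot10^9\,n^2 .$$
To understand its value at $f$, we need some traces.

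\begin{lemma}\label{lem:trace}
  \begin{enumerate}
  \item There is $\theta\in A(2)$ with $\Tr\theta=1$.
  \item If $\sigma<s$ is a power of $p$, then $\Tr\,(bc)^{\sigma-1}=0$.
  \item We have $\Tr\,(bc)^{s-1}\ne0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An element $t\in T$ changes $(a,b,c,d)$ into $(a+tc,b+td,c,d)$.

  (1) Let $L\in V_{s-1}$ satisfy $L(0,1)=1$ and $L(t,1)=0$ for
  $t\in T\setminus\{0\}$. By Lagrange interpolation,
  $U=\sum_{t\in T}U(-t,1)\,L(x+tz,z)$ for all $U\in V_{s-1}$. We take
  $U=(d\cdot x-b\cdot z)^{s-1}$ and evaluate at $(a,c)$. As $s$ is odd, this gives
  $$1=\sum_{t\in T}(b+td)^{s-1}L(a+tc,c).$$
  So $\theta_0=b^{s-1}L(a,c)$ has trace $[H:H_p]$, which is non-zero in $K$.

  (2) The polynomial $\prod_{t\in T}(x-t)$ is additive, so its derivative is
  constant. Lagrange's formula then gives $\sum_{t\in T}t^j=0$ for
  $0\le j<s-1$. Hence $\sum_{t\in T}(b+td)^{\sigma-1}=0$.

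  (3) The right translates of $(bc)^{s-1}$ are the functions
  $(\beta_1a+\beta_2b)^{s-1}(\alpha_1c+\alpha_2d)^{s-1}$ with
  $\alpha_1\beta_2-\alpha_2\beta_1=1$. By scaling and density, their span
  contains these functions for all $\alpha_i,\beta_i$. The binomial
  coefficients $\binom{s-1}{i}$ are non-zero in $K$, so this span contains
  every product of a form of degree $s-1$ in $(a,b)$ by a form of degree
  $s-1$ in $(c,d)$. In particular it contains
  $\theta_0(\gamma^{-1})=b^{s-1}L(d,-c)$, whose trace takes the value
  $[H:H_p]\ne0$ at the identity. We conclude since $\Tr$ commutes with right
  translations.
\end{proof}

We define a linear form $\Lambda$ on $R_{2\rho_s-4}$ by
$$\Lambda(P)=\int_{65r_s}P_f\,(bc)^{s-1}.$$

\begin{proposition}\label{prop:moments}
  We have $I_{s,P}(f)=\Lambda(P)^s$, and $I_{\sigma,P}(f)=0$ for $\sigma<s$.
\end{proposition}
\begin{proof}
  Let $\sigma\le s$. The endomorphism of Definition~\ref{def:inv} at $F=f$
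  commutes with $H_p$, so each of its eigenspaces contains a non-zero
  $H_p$-fixed vector. A polynomial of degree less than $s$ which is constant
  on $T$ is constant, so the fixed vectors of $V_{\sigma-1}$ are the multiples
  of $z^{\sigma-1}$. There is therefore a single eigenvalue. Taking
  $U=z^{\sigma-1}$ and evaluating at $(0,1)$, we find that it is
  $\int_{65r_\sigma}P_f\,(bc)^{\sigma-1}$. This proves the first claim. If
  $\sigma<s$, we write $P_f=\Tr(\theta P_f)$, and the eigenvalue vanishes
  by~\eqref{eq:adjoint} and Lemma~\ref{lem:trace}(2).
\end{proof}

\section{Normalized models of a binary form}\label{sec:models}

Let $\ell_1,\ell_2,\ell_3$ be the linear forms on $V_n$ given by evaluation at
$(1,0)$, $(0,1)$ and $(1,1)$, and let $\Sigma\subset V_n$ be their common
kernel. The set of \emph{normalized models} of $f$ is
$$Z=\Sigma\cap (G\cdot f).$$
The group $G/\{\pm1\}$ acts simply transitively on the triples of distinct
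points of $\PP^1$, so
$$\#Z=n(n-1)(n-2)/\#H\le n^3/s\le m^2 .$$

\subsection{Normalized models on a curve}

Write $[\alpha,\beta]$ for the determinant of two vectors. For a form
$F=\prod_{i=1}^n[(x,z),\alpha_i]$ with simple roots and $i\ne j$, we put
$$w_{ij}(F)=\frac{\prod_{l\ne i}[\alpha_i,\alpha_l]\ \prod_{l\ne j}[\alpha_j,\alpha_l]}{[\alpha_i,\alpha_j]^{n-2}} .$$
This has degree $2$ in each $\alpha_l$, so it depends only on $F$ and on the
two chosen roots. It is unchanged when $\SL_2$ acts on $F$ and on its roots.

\begin{lemma}\label{lem:moving}
  Let $L\supset K$ be an algebraically closed field and let $F$ be a form of
  degree $n$ over $L$ with simple roots. Assume that no form in the
  $\SL_2(L)$-orbit of $F$ has all its coefficients in $K$. Then
  $w_{ij}(F)\notin K$ for at least $n(n-2)/4$ ordered pairs $(i,j)$.
\end{lemma}
\begin{proof}
  Fix two indices $u\ne v$, and let $S$ be the set of $i\notin\{u,v\}$ such
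  that $w_{ui}$ and $w_{vi}$ lie in $K$. Suppose that $\#S\ge n/2$. We move
  the roots of index $u$ and $v$ to $\infty$ and $0$, and one root of index in
  $S$ to $1$. Then $F(x)=F(x,1)$ has degree $n-1$. If $\lambda$ is its leading
  coefficient and the $x_i$ are its roots, we have
  $$w_{ui}=-\lambda F'(x_i),\qquad w_{vi}=F'(0)F'(x_i)/x_i^{n-2}.$$
  So $\lambda x_i^{n-2}/F'(0)\in K$ for all $i\in S$. One of these $x_i$ is
  $1$, hence they all lie in $K$. Write
  $$\lambda F(x)=x\,W(x)\prod_{i\in S}(x-x_i).$$
  Since $w_{ui}\in K$, we get $W(x_i)\in K$ for $i\in S$. But
  $\deg W=n-2-\#S<\#S$, so $W\in K[x]$. The leading coefficient of $W$ is
  $\lambda^2$. Hence $\lambda\in K$ and $F\in K[x]$, a contradiction.

  Thus $\#S\le n/2-1$. If $\nu_u$ is the number of $i$ with $w_{ui}\notin K$,
  we get $\nu_u+\nu_v\ge n-2-\#S\ge n/2-1$ for all $u\ne v$. Averaging gives
  $\sum_u\nu_u\ge n(n-2)/4$.
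\end{proof}

\begin{proposition}\label{prop:curves}
  An irreducible curve $\Gamma\subset\Sigma$ of degree $\delta$ contains at
  most $16m\delta$ points of $Z$.
\end{proposition}
\begin{proof}
  We may assume that $\Gamma$ meets $Z$. Its generic point is then a form $F$
  over $K(\Gamma)$ with simple roots. Let $L$ be the splitting field of $F$
  and $\varepsilon=[L:K(\Gamma)]$. Suppose that $F=F_0\circ\gamma$ with $F_0$
  over $K$ and $\gamma\in\SL_2(\bar L)$. Then $\gamma$ sends $\infty,0,1$ to
  roots of $F_0$, so $\gamma$ and $F$ are defined over $K$, which is absurd.
  By Lemma~\ref{lem:moving}, at least $n(n-2)/4$ of the functions
  $w_{ij}=w_{ij}(F)\in L$ are therefore non-constant.

  We first bound their degrees. At a place $v$ of $L/K$, write
  $F=\lambda_v\prod_i[(x,z),\alpha_i]$ with $\alpha_i$ integral and primitive
  at $v$, and put $v_{ij}=v([\alpha_i,\alpha_j])\ge0$. By Gauss' lemma,
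  $v(\lambda_v)$ is the least valuation of a coefficient of $F$, so
  $$\sum_v\max(0,-v(\lambda_v))=\delta\varepsilon .$$
  The product formula for the discriminant
  $\pm\lambda_v^{2n-2}\prod_{i\ne j}[\alpha_i,\alpha_j]$ of $F$ then gives
  $\sum_v\sum_{i\ne j}v_{ij}\le(2n-2)\delta\varepsilon$. Moreover
  $v(w_{ij})\ge2v(\lambda_v)-(n-4)v_{ij}$. Counting poles, we obtain
  \begin{equation}\label{eq:degw}
    \sum_{i\ne j}\deg w_{ij}\le\bigl(2n(n-1)+(n-4)(2n-2)\bigr)\delta\varepsilon
    =4(n-1)(n-2)\,\delta\varepsilon .
  \end{equation}

  We now count the triples made of a place $v$ centered at a point of
  $\Gamma\cap Z$, a pair $(i,j)$ with $w_{ij}$ non-constant, and a pair
  $(k,l)$ such that the value of $w_{ij}$ at $v$ is $w_{kl}(f)$. The forms of
  $Z$ have simple roots, so by Hensel's lemma there are at least $\varepsilon$
  places above each point of $\Gamma\cap Z$. At such a place the roots of $F$
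  specialize to those of a form in $G\cdot f$. So the value of $w_{ij}$ is one
  of the $w_{kl}(f)$, and it occurs for at least $s$ pairs $(k,l)$ because
  $H_p$ acts freely on pairs. On the other hand, a non-constant $w_{ij}$ takes
  a given value at most $\deg w_{ij}$ times. With~\eqref{eq:degw}, this yields
  $$\varepsilon\,\#(\Gamma\cap Z)\cdot\frac{n(n-2)}4\cdot s\ \le\ n(n-1)\cdot4(n-1)(n-2)\,\delta\varepsilon,$$
  that is $\#(\Gamma\cap Z)\le16(n-1)^2\delta/s$.
\end{proof}

\subsection{Interpolation}

We use the following case of Green's hyperplane restriction theorem
(\cite{Gre89}, \cite[Th.~4.2.12]{BH98}), which holds over any infinite field.
\emph{If $E=\bigoplus E_t$ is a standard graded algebra and $\dim E_t\le t$
  for some $t\ge1$, then $E_t=yE_{t-1}$ for a general $y\in E_1$.}

\begin{lemma}\label{lem:interpolation}
  Let $X$ be a finite subset of an affine space over $K$, and let
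  $\beta,\kappa$ be positive integers. Assume that $2\,\#X\le\kappa^2$ and
  that every irreducible curve $\Gamma$ contains at most $\beta\deg\Gamma$
  points of $X$. Then every function on $X$ is the restriction of a polynomial
  of degree at most $\beta+3\kappa$.
\end{lemma}
\begin{proof}
  Let $X$ be a counterexample with $\#X$ minimal. The hypotheses pass to
  subsets, so it is enough to find a polynomial of degree at most
  $\beta+3\kappa$ which vanishes at all the points of $X$ except exactly one.

  Let $x_1,x_2,\dots$ be the coordinates, $B_t\subset K^X$ the space of
  restrictions of polynomials of degree at most $t$, and $E_t=B_t/B_{t-1}$.
  The algebra $\bigoplus E_t$ is standard graded of dimension $\#X$, and
  $E_t\ne0$ for $t\le\beta+3\kappa$. Since
  $\sum_{t=0}^\kappa(t+1)>\#X$, we have $\dim E_{t_0}\le t_0$ for some
  $1\le t_0\le\kappa$. By Green's theorem there is a linear form $y$ such that
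  $y:E_{t-1}\to E_t$ is onto for $t=t_0$, hence for all $t\ge t_0$. So for
  $t\ge\kappa$ the sequence $\dim E_t$ is non-increasing and at most $\kappa$.
  Among the $2\kappa+1$ indices from $\beta+\kappa$ to $\beta+3\kappa$, we can
  thus find three consecutive ones with
  $$\dim E_j=\dim E_{j+1}=\dim E_{j+2}=\delta\ge1 .$$
  Summing $\dim E_t$ from $t=\kappa$ to $t=j$ shows that $\#X>\beta\delta$.

  We next put $X$ on a scheme of dimension $1$. For $t\geq1$, let $M_t$ be
  the quotient of the $K[Y]$-module $K[Y]\otimes B_t$ by the relations
  $Y\otimes u=1\otimes yu$, $u\in B_{t-1}$. If $E_t'$ is a complement of
  $B_{t-1}$ in $B_t$, then
  \begin{equation}\label{eq:normal}
    M_t=B_{t-1}\oplus\bigl(K[Y]\otimes E'_t\bigr)
  \end{equation}
  as a vector space. Indeed, the right-hand side spans by induction on the
  degree in $Y$. It contains no non-zero relation, since the leading term of
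  such a relation has positive degree in $Y$ and a coefficient in $B_{t-1}$.
  Multiplication by $Y$ shifts the leading term of any element outside
  $B_{t-1}$, so the $K[Y]$-torsion of $M_t$ is contained in $B_{t-1}$.

  For $t=j$ and $t=j+1$ we may take $E'_{t+1}=yE'_t$. By~\eqref{eq:normal},
  the natural maps $M_j\to M_{j+1}\to M_{j+2}$ are then isomorphisms, and we
  identify the three modules with one module $M$. Multiplication by $x_i$
  defines $K[Y]$-linear maps $M_t\to M_{t+1}$, which commute with each other
  and with the natural maps. So $M$ is a module over $K[x_1,x_2,\dots]$ on
  which $y$ acts as $Y$. It is generated by $1\otimes1$. Hence $M$ is the
  coordinate ring of a closed subscheme $X'$, which contains $X$ because of
  the map $M\to K^X$, $Y^i\otimes u\mapsto y^iu$.

  As $B_{j+1}=B_j+yB_j$, the polynomials of degree at most $t$ map into
  $\sum_{i\le t-j}Y^i\otimes B_j$ for $t\geq j$. This space has dimension
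  $\delta t+O(1)$ by~\eqref{eq:normal}. So $\dim X'\le1$, and the degrees of
  the curves contained in $X'$ add up to at most $\delta$. These curves
  contain at most $\beta\delta<\#X$ points of $X$, so some $\xi\in X$ is
  isolated in $X'$. The idempotent of $M$ supported at $\xi$ is killed by a
  power of $Y-y(\xi)$. It therefore lies in $B_{j-1}$ and gives the required
  polynomial.
\end{proof}

With $\beta=16m$ and $\kappa=2m$, Proposition~\ref{prop:curves} gives the
following.

\begin{corollary}\label{cor:interpolation}
  Every function on $Z$ is the restriction of an element of $R_{22m}$.
\end{corollary}

\subsection{Polynomial functions on an orbit}

From now on we also write $\ell_i$ for the function $(\ell_i)_f$ on $G$. Let
$\tilde Z\subset G$ be the set of common zeros of $\ell_1,\ell_2,\ell_3$,
which is the preimage of $Z$ under $\gamma\mapsto f\circ\gamma$. The map
$\gamma\mapsto(\gamma\infty,\gamma0,\gamma1)$ is \'etale and $f$ has simple
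roots, so $\ell_1,\ell_2,\ell_3$ are local parameters at each point of
$\tilde Z$. An $H$-invariant element of $A$ has the same Taylor expansion in
these parameters at all the points above a given point of $Z$.

\begin{lemma}\label{lem:dim}
  If $e\ge22m$ and $e\ge3k/2$, then
  $$\#Z\binom{e-22m+3}{3}\le\dim\ff_e\le\dim\bigl(\ff_e+A(k)^H\bigr)\le\#Z\binom{e+3}{3}.$$
\end{lemma}
\begin{proof}
  For each $\xi\in Z$, choose $P^\xi\in R_{22m}$ equal to $1$ at $\xi$ and to
  $0$ on the rest of $Z$. The products of the $P^\xi_f$ by the monomials of
  degree at most $e-22m$ in the $\ell_i$ are linearly independent, as one sees
  from the lowest terms of the Taylor expansions. This is the lower bound.

  For the upper bound, it suffices to show that a function
  $\varphi\in\ff_e+A(k)^H$ which vanishes to order at least $e+1$ on
  $\tilde Z$ is zero. Fix $\gamma_0\in\tilde Z$ and a non-zero $\omega\in K^3$.
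  There is a closed irreducible curve $\Gamma\subset G$ through $\gamma_0$ on
  which $(\ell_1,\ell_2,\ell_3)=t\omega$, for a function $t$ which is a local
  parameter at $\gamma_0$.

  Let $v$ be a place at infinity of $\Gamma$, with uniformizer $\pi$. By the
  theory of elementary divisors, the generic point of $\Gamma$ can be written
  $\gamma=\gamma_1\,\mathrm{diag}(\pi^{-\mu},\pi^{\mu})\,\gamma_2$ with
  $\mu>0$ and $\gamma_1,\gamma_2$ in $\SL_2$ of the valuation ring. The form
  $f\circ\gamma_1=\sum c_ix^{n-i}z^i$ has a reduction with simple roots, so
  $c_0$ or $c_1$ is a unit. The diagonal matrix multiplies $c_i$ by
  $\pi^{-(n-2i)\mu}$. Hence the least valuation $v_0$ of a coefficient of
  $f\circ\gamma$ is at most $-(n-2)\mu$, and the reduction of
  $\pi^{-v_0}f\circ\gamma$ has a root of multiplicity at least $n-1$. This
  reduction cannot vanish at three distinct points, so $v(t)=v_0$.

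  It follows that the elements of $\ff_e$ have valuation at least $e\,v(t)$.
  So do those of $A(k)$, because
  $-nk\mu\ge\frac{nk}{n-2}v(t)\ge e\,v(t)$ for $n\ge6$. Thus
  $\varphi/t^{e+1}$ vanishes at the places at infinity. It is regular at the
  other places, since the zeros of $t$ lie in $\tilde Z$. So $\varphi=0$ on
  $\Gamma$. As $\omega$ is arbitrary, the Taylor series of $\varphi$ at
  $\gamma_0$ is zero, and $\varphi=0$.
\end{proof}

We come to the result on which Section~\ref{sec:rec} relies. Recall that
$r_s=3\cdot10^5\,m$.

\begin{proposition}\label{prop:key}
  Let $r\ge r_s$ and $\rho=\rho(r)$. If $\psi\in A(r)$ and $\Tr\psi\ne0$, then
  there is a polynomial $P$ of degree at most $\min(64r,\,2\rho-r)$ such that
  $\int_rP_f\,\psi\ne0$.
\end{proposition}
\begin{proof}
  Put $k=\rho+2r$, $e=3k/2$ and $W=\ff_e+A(k)^H\subset A(e)$. From
  $10r\le\rho\le40r$ we get $e+2r\le2\rho$ and $e\le63r$. Each
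  $\varphi\in\ff_r$ thus defines a linear form
  $\lambda_\varphi:\eta\mapsto\int_r\eta\varphi\psi$ on $W$.

  If $\varphi\ne0$, then $\varphi\Tr\psi$ is a non-zero element of $A(2r)$. By
  Lemma~\ref{lem:nondeg} and~\eqref{eq:adjoint}, there is $\varphi'\in A(k)$
  with
  $$\lambda_\varphi(\Tr\varphi')=\int_r\varphi'\varphi\Tr\psi\ne0 .$$
  So $\varphi\mapsto\lambda_\varphi$ is injective. Since $22m\le r/13600$,
  Lemma~\ref{lem:dim} gives
  \begin{align*}
    \dim\ff_r&\ge\#Z\,(r-22m)^3/6>0.16\,r^3\,\#Z,\\
    \dim W/\ff_e&\le\#Z\cdot22m\binom{e+2}2\le\#Z\cdot\frac r{13600}\cdot2000\,r^2<0.15\,r^3\,\#Z .
  \end{align*}
  Hence the $\lambda_\varphi$ do not all vanish on $\ff_e$. Take
  $\eta\in\ff_e$ and $\varphi\in\ff_r$ with $\lambda_\varphi(\eta)\ne0$. Then
  $\eta\varphi=P_f$ with $\deg P\le e+r\le\min(64r,2\rho-r)$.
\end{proof}

\section{Reconstruction of binary forms}\label{sec:rec}

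\subsection{Values of covariants and Mestre's conics}

\begin{proposition}\label{prop:span}
  Let $M$ be a finite-dimensional $G$-module whose matrix coefficients lie in
  $A(r_s)$. The span of the values at $f$ of the covariants~\eqref{eq:cov}
  with $r=r_s$ and $\deg P\le64r_s$ contains $\sum_{h\in H}h\cdot\mu$ for
  every $\mu\in M$.
\end{proposition}
\begin{proof}
  Let $\lambda$ be a linear form on $M$ which vanishes on these values, and
  put $\psi(\gamma)=\lambda(\gamma\cdot\mu)$. Then
  $\int_rP_f\,\psi=\lambda(C_{P,\mu}(f))=0$ for all the $P$ of
  Proposition~\ref{prop:key}. So $\Tr\psi=0$, and its value at the identity is
  $\lambda(\sum_hh\cdot\mu)$.
\end{proof}

To three covariants $q_1,q_2,q_3$ of order $2$, Mestre attaches the conic
$$\qq:\ \sum_{i,j}(q_i,q_j)_2\,x_ix_j=0,$$
where $(\ ,\ )_k$ is the $k$-th transvectant. It is non-singular at $f$ if and
only if the forms $q_i(f)$ are linearly independent. In that case it is
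parametrized by the basis $q_1^*=(q_2,q_3)_1$, $q_2^*=(q_3,q_1)_1$,
$q_3^*=(q_1,q_2)_1$ of $V_2$ (see~\cite[Sec.~2.1]{LR12}; these identities on
quadratic forms only require $p\ne2$).

\begin{theorem}\label{th:conic}
  Let $p\ne2$ and let $f$ be a form of degree $n=2g+2$ with simple roots. A
  non-singular Mestre conic exists at $f$ if and only if $H$ is trivial. It
  can then be built from homogeneous covariants of degree less than
  $2\cdot10^7\,n^2$, defined over the prime field. This applies in particular
  to every hyperelliptic curve with no extra-automorphism.
\end{theorem}
\begin{proof}
  The values of covariants at $f$ are fixed by $H$, which acts faithfully on
  $V_2$. So the condition is necessary. If $H$ is trivial,
  Proposition~\ref{prop:span} shows that $V_2$ is spanned by the
  $C_{P,\mu}(f)$, where $\mu\in\{x^2,xz,z^2\}$ and $P$ is a monomial of degree
  at most $64r_1=1.92\cdot10^7\,n^2$.
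\end{proof}

\begin{remark}
  For $g=3$ and $p=0$ or $p>7$, the normal models listed in~\cite{LR12} show
  that $H$ is trivial exactly when the automorphism group is cyclic of order
  $2$, $4$ or $14$. So all the conics degenerate precisely when the
  automorphism group contains $(\ZZ/2\ZZ)^2$, as was found there by computer.
\end{remark}

A second consequence of Proposition~\ref{prop:span} is that every
$H$-invariant function of small degree comes from a polynomial of controlled
degree.

\begin{corollary}\label{cor:exact}
  We have $A(r_s-2)^H\subset\ff_{64r_s}$.
\end{corollary}
\begin{proof}
  Let $G$ act on $M=A(r_s)$ by
  $(\gamma\cdot\eta)(\gamma')=\eta(\gamma^{-1}\gamma')$. If
  $\eta\in A(r_s-2)^H$, then $\eta=\Tr(\theta\eta)$ by
  Lemma~\ref{lem:trace}(1). So $\eta=C(f)$ for a covariant $C$ of degree at
  most $64r_s$, not necessarily homogeneous. Let $P(F)$ be the value of the
  function $C(F)$ at the identity. Then
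  $P(f\circ\gamma)=(\gamma^{-1}\cdot\eta)(1)=\eta(\gamma)$.
\end{proof}

\subsection{A reconstruction algorithm for all automorphism groups}

Put
$$D=64r_s+1,\qquad D'=2\rho_s-65r_s,\qquad J=\{P\in R_D : P_f=0\}.$$
Thus $J$ is the space of equations of degree at most $D$ of the orbit of $f$.
We first recover $J$ from $\Lambda$, and then $Z$ from $J$. Note that
$D+D'\le2\rho_s-4$.

\begin{lemma}\label{lem:kernel}
  We have $J=\{P\in R_D : \Lambda(PP')=0\text{ for all }P'\in R_{D'}\}$. In
  particular $\Lambda\ne0$.
\end{lemma}
\begin{proof}
  One inclusion is clear. If $P\in R_D\setminus J$, then
  $\psi=P_f\,(bc)^{s-1}$ lies in $A(65r_s)$, and
  $\Tr\psi=P_f\Tr\,(bc)^{s-1}$ is non-zero by Lemma~\ref{lem:trace}(3).
  Proposition~\ref{prop:key} with $r=65r_s$ gives $P'\in R_{D'}$ with
  $\Lambda(PP')\ne0$.
\end{proof}

\begin{lemma}\label{lem:membership}
  If $\varphi\in A(k)$ vanishes on $\tilde Z$, then
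  $\varphi\in\sum_{i=1}^3\ell_i\,A(k+3)$.
\end{lemma}
\begin{proof}
  Let $u,v$ be the columns of $\gamma$, so that $\ell_1=f(u)$, $\ell_2=f(v)$
  and $\ell_3=f(u+v)$, and write $f=\prod_i[(x,z),\alpha_i]$. The set
  $\ell_1=\ell_2=0$ in $G$ is the union, for $i\neq j$, of the curves
  $$\Gamma_{ij}:\quad u=t\alpha_i,\quad v=t^{-1}\alpha_j/[\alpha_i,\alpha_j],\qquad t\in K^*.$$
  On $\Gamma_{ij}$, the function $\ell_3$ is an even Laurent polynomial in $t$
  with extreme exponents $\pm(n-2)$. Its zeros are simple and lie in
  $\tilde Z$. So $\varphi/\ell_3$ is an even Laurent polynomial with exponents
  between $-nk$ and $nk$, hence the restriction of some
  $\varphi_{ij}\in A(k)$. The function
  $\prod_{l\ne i}[u,\alpha_l]\prod_{l\ne j}[v,\alpha_l]\in A(2)$ is a non-zero
  constant on $\Gamma_{ij}$ and vanishes on the other curves. Combining the
  $\varphi_{ij}$ with these functions, we get $\varphi_3\in A(k+2)$ such that
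  $\varphi-\ell_3\varphi_3$ vanishes on all the $\Gamma_{ij}$.

  Using $[u,v]=1$, we represent $\varphi-\ell_3\varphi_3$ by a homogeneous
  polynomial in $u,v$ of degree $n(k+3)+2$ which is divisible by $[u,v]$. This
  polynomial vanishes on all the planes $K\alpha_i\times K\alpha_j$, including
  those with $i=j$. The homogeneous ideal $(f(u),f(v))$ is radical, because a
  tensor product of reduced $K$-algebras is reduced. So our polynomial is
  $\ell_1\varphi_1+\ell_2\varphi_2$ with $\varphi_1,\varphi_2$ homogeneous of
  degree $n(k+2)+2$.
\end{proof}

\begin{lemma}\label{lem:slice}
  An element of $R_{22m+1}$ vanishes on $Z$ if and only if it belongs to
  $J'=J+\sum_{i=1}^3\ell_iR_{D-1}$.
\end{lemma}
\begin{proof}
  The elements of $J'$ vanish on $Z$. Conversely, let $P\in R_{22m+1}$ vanish
  on $Z$. By Lemma~\ref{lem:membership}, $P_f=\sum\ell_i\varphi_i$ with
  $\varphi_i\in A(22m+4)$. Hence
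  $P_f=\Tr(\theta P_f)=\sum\ell_i\Tr(\theta\varphi_i)$. By
  Corollary~\ref{cor:exact}, $\Tr(\theta\varphi_i)=(P_i)_f$ for some
  $P_i\in R_{D-1}$. So $P-\sum\ell_iP_i\in J$.
\end{proof}

\begin{algo}[Reconstruct a binary form from its invariants]\label{algo}\
  \par\noindent\textbf{Input:} the values of the fundamental list at an
  unknown form $f$ with simple roots.
  \par\noindent\textbf{Output:} a form in the $\SL_2(K)$-orbit of $f$.
  \begin{enumerate}
  \item Let $s$ be the least $\sigma$ such that some $I_{\sigma,P}(f)$ is
    non-zero. Deduce $m$, $D$ and $D'$.
  \item Put $\Lambda(P)=I_{s,P}(f)^{1/s}$ for each monomial $P$, and extend
    $\Lambda$ by linearity.
  \item Compute the left kernel $J$ of the bilinear form $\Lambda(PP')$ on
    $R_D\times R_{D'}$.
  \item Compute the image $B$ of $R_{22m}$ in $R_D/(J+\sum\ell_iR_{D-1})$, and
    the endomorphisms of $B$ given by multiplication by the $n+1$ coordinates
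    of $V_n$.
  \item Find a common eigenvector of these endomorphisms. Return the form
    whose coefficients are the corresponding eigenvalues.
  \end{enumerate}
\end{algo}

\begin{theorem}\label{th:reconstruction}
  Let $p\ne2$, $g\ge2$ and $n=2g+2$. The fundamental list consists of
  homogeneous invariants of degree less than $2\cdot10^9\,n^2$, defined over
  the prime field, and Algorithm~\ref{algo} is correct for every form $f$ of
  degree $n$ with simple roots. In particular, two hyperelliptic curves
  $y^2=f$ and $y^2=f'$ of genus $g$ are isomorphic if and only if there is
  $\lambda\in K^*$ such that $I(f')=\lambda^{\deg I}I(f)$ for all $I$ in the
  list.
\end{theorem}
\begin{proof}
  The degrees were bounded after Definition~\ref{def:inv}. By
  Proposition~\ref{prop:moments} and Lemma~\ref{lem:kernel}, the first three
  steps compute the integer $s$, the linear form $\Lambda$ and the space $J$
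  attached to $f$. By Lemma~\ref{lem:slice} and
  Corollary~\ref{cor:interpolation}, the spaces $R_{22m}$ and $R_{22m+1}$ have
  the same image $B$ in $R_D/J'$, and restriction to $Z$ identifies $B$ with
  $K^Z$. So the endomorphisms of Step~4 are well defined, and their systems of
  simultaneous eigenvalues are the points of $Z\subset G\cdot f$.

  If $I(f')=\lambda^{\deg I}I(f)$ for all $I$, the algorithm receives the same
  input from $f'$ and from $\lambda f$. These two forms are then in the same
  orbit, and the curves are isomorphic. Conversely, if the curves are
  isomorphic, then $f'$ is in the orbit of some $\lambda f$.
\end{proof}

The fundamental list is exponentially long because it uses all the monomials.
This can be avoided, at the price of a general choice.

\begin{proposition}\label{prop:poly}
  There is a list of $n^{O(1)}$ invariants $I_{\sigma,P}$, independent of $f$
  and defined over any prescribed infinite subfield of $K$, from which the
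  endomorphisms of Step~4 are obtained with $n^{O(1)}$ field operations and
  extractions of $p$-th roots. Each of these invariants can be evaluated with
  $n^{O(1)}$ field operations.
\end{proposition}
\begin{proof}
  Fix $e\ge1$. Consider the pairs $(F,\lambda)\in V_n\times A(e)^*$ such that
  $\lambda(P_F)\ne0$ for some homogeneous $P$ of degree $e$. They form an open
  set of dimension $N=n+1+\dim A(e)=O(n^3e^3)$. Products of $e$ linear forms
  span the homogeneous polynomials of degree $e$. So, for a general product
  $P$, the equation $\lambda(P_F)=0$ lowers the dimension of any given closed
  subset of this open set. A set $\Pi_e$ of $N+1$ general products therefore
  leaves no solution. In other words, for every $F$, the $P_F$ with
  $P\in\Pi_e$ span the same space as all the $P_F$ with $P$ homogeneous of
  degree $e$.

  Let $\Pi$ be the union of $\{1\}$ and of the $\Pi_e$. We keep the
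  $I_{\sigma,PP'}$ and $I_{\sigma,xPP'}$ allowed by Definition~\ref{def:inv},
  where $P,P'\in\Pi$ and $x$ is a coordinate of $V_n$. As $\Lambda(P)$ depends
  only on $P_f$, Steps~1 and~2 still apply. By Lemma~\ref{lem:kernel}, the map
  $P\mapsto(\Lambda(PP'))_{P'\in\Pi\cap R_{D'}}$ embeds $R_D/J$ in a space of
  dimension $n^{O(1)}$. The images of $P$ and $xP$ for $P\in\Pi\cap R_{D-1}$
  are known, and they suffice for Step~4. Finally, to evaluate one of these
  invariants, one expands a product of $O(n^2)$ forms of degree $O(n)$ in
  $a,b,c,d$, applies the linear form of Lemma~\ref{lem:haar}, and takes a
  determinant of size at most $n$.
\end{proof}

\subsection{Field of definition}

Let $k\subset K$ be a perfect field which contains the values of the
fundamental list at $f$. After scaling $f$, one can take for $k$ the field of
moduli of the curve when it is perfect~\cite[Sec.~4.2]{LR12}. Steps 1 to 4
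then take place over $k$, so $Z$ is a Galois-stable subset of $V_n(\bar k)$.
The classical formula for Mestre's second curve involves a division by $n!$.
The set $Z$ allows us to do without it.

\begin{corollary}
  Assume that $H$ is trivial. From the fundamental list one obtains a
  non-singular conic $\qq$ and a plane curve $\hh$ of degree $g+1$, both
  defined over $k$, such that the double cover of $\qq$ branched along
  $\qq\cap\hh$ is $K$-isomorphic to $y^2=f$. If $\qq$ has a $k$-point, this
  gives a hyperelliptic equation over $k$.
\end{corollary}
\begin{proof}
  Take $q_1,q_2,q_3$ as in Theorem~\ref{th:conic} and let $F\in Z$. The
  substitution $x_i\mapsto q_i^*(F)$ maps the ternary forms of degree $g+1$
  onto $V_n$, and its kernel consists of the multiples of the equation of
  $\qq$. By covariance, neither this equation nor the affine space of
  preimages of $F$ depends on $F\in Z$. Both are therefore Galois-stable. We
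  define $\hh$ by a $k$-rational element of this affine space. A $k$-point of
  $\qq$ gives a parametrization over $k$, and the pull-back of $\hh$ is a form
  over $k$ which is $\GL_2(K)$-equivalent to $f$.
\end{proof}

When $H$ is not trivial, Algorithm~\ref{algo} returns a model over an
extension of $k$ of degree at most $\#Z$. For its descent, and for the
obstructions to it, we refer to~\cite{Hug07,LRS12,LRS16}.

\section{Lower bounds for the degrees}

\subsection{The case of odd characteristic}

\begin{theorem}\label{th:lower}
  Let $p$ be odd and $2g+1=\mu q$, where $q>1$ is a power of $p$ and $\mu>1$
  is prime to $p$. Put
  $$f_t=x^n+t\,x^{n-1}z+z^n .$$
  \begin{enumerate}
  \item The curves $y^2=f_0$ and $y^2=f_1$ have genus $g$ and are not
    isomorphic, but every invariant of degree less than $q(g+1)$ takes the
    same value at $f_0$ and $f_1$.
  \item The curve $y^2=f_1$ has no extra-automorphism, but every Mestre conic
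    built from covariants of degree less than $(q-2)(g+1)-1$ is singular at
    $f_1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The partial derivatives of $f_t$ are $x^{n-1}$ and $tx^{n-1}+z^{n-1}$, so
  $f_t$ has simple roots. An element of $\GL_2(K)$ which sends $f_t$ to a
  multiple of $f_{t'}$ preserves the pencil $\langle x^{n-1},z^{n-1}\rangle$
  of partial derivatives. Taking $q$-th roots, it preserves
  $\langle x^\mu,z^\mu\rangle$. The only members of the latter pencil with a
  multiple root are $x^\mu$ and $z^\mu$, so the element is diagonal or
  antidiagonal. Comparing monomials, we see that $f_0$ and $f_1$ are not
  equivalent, and that only scalar matrices preserve the line $Kf_1$.

  If $\epsilon^q=0$ and $\zeta^n=1$, then
  \begin{equation}\label{eq:sym}
    f_t(x+\epsilon z,z)=f_{t+\epsilon}(x,z),\qquad
    f_t(\zeta x,\zeta^{-1}z)=f_{\omega t}(x,z)\quad\text{with }\omega=\zeta^{-2}.
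  \end{equation}
  Here $\omega$ runs through the $(g+1)$-th roots of unity, and $g+1$ is prime
  to $p$. Equivariance is a polynomial identity, so it also holds over
  $K[\epsilon]/(\epsilon^q)$. By Lucas' theorem, a polynomial $\phi$ such that
  $\phi(t+\epsilon)=\phi(t)$ over this ring lies in $K[t^q]$.

  For an invariant $I$, put $\phi(t)=I(f_t)$. By~\eqref{eq:sym}, all the
  exponents of $\phi$ are divisible by $q$ and by $g+1$. Since
  $\deg\phi\le\deg I$, this proves (1).

  For a covariant $C$ of order $2$, let $\phi(t)$ be the value of the
  quadratic form $C(f_t)$ at $(-t,1)$. By~\eqref{eq:sym},
  $\phi(t+\epsilon)=\phi(t)$ and $\phi(\omega t)=\omega\phi(t)$. So each
  exponent $j$ of $\phi$ satisfies $j\equiv0\bmod q$ and
  $j\equiv1\bmod(g+1)$. The least such $j\geq0$ is $(q-2)(g+1)+1$. As
  $\deg\phi\le\deg C+2$, the polynomial $\phi$ is zero for all the covariants
  in (2). Their values at $f_1$ are then divisible by $x+z$, and any three of
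  them are linearly dependent.
\end{proof}

Take $\mu=3$ if $p\ne3$ and $\mu=5$ if $p=3$, and let $q$ grow. Then
$q(g+1)>2g^2/5$. So, for each fixed odd $p$, the bounds of
Theorems~\ref{th:conic} and~\ref{th:reconstruction} cannot be replaced by
$o(g^2)$, whichever invariants and covariants are used.

\subsection{The case of characteristic $2$}\label{sec:two}

Let $p=2$. A hyperelliptic curve of genus $g$ now has an equation $y^2+hy=f$
with $(h,f)\in V_{g+1}\times V_{2g+2}$. An \emph{invariant} is a polynomial in
the coefficients of $h$ and $f$ which is unchanged by $\SL_2(K)$ and by the
substitutions $f\mapsto f+u^2+hu$, $u\in V_{g+1}$.

\begin{theorem}\label{th:two}
  Let $p=2$ and let $g\ge4$ be a power of $2$. There are equations of two
  non-isomorphic hyperelliptic curves of genus $g$ at which all the invariants
  of degree less than $g^3/7$ take the same values.
\end{theorem}
\begin{proof}
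  Put $q=2g$. We take $h=z^{g+1}$, set $z=1$, and consider the genus $g$
  curves
  $$C_t:\ y^2+y=f_t(x),\qquad f_t=x^{q+1}+(x+t)^7 .$$
  Let $I$ be an invariant and $\phi(t)=I(h,f_t)$, so that
  $\deg\phi\le7\deg I$. The value of $I$ does not change if we add a constant
  to $f_t$, or if we replace a summand $w$ by $w^{2^i}$ when the latter has
  degree at most $2g+2$. Replacing $(x+t)^7$ by $(x^{q/8}+t^{q/8})^7$ shows
  that $\phi\in K[t^{q/8}]$. For $\tau\in\FF_{q^2}$ we have
  $$(x+\tau)^{q+1}=x^{q+1}+(\tau^qx)^q+\tau^qx+\tau^{q+1},$$
  so translating $x$ by $\tau$ shows that $\phi(t+\tau)=\phi(t)$. Hence
  $\phi-\phi(0)$ is a $(q/8)$-th power with at least $q^2$ distinct roots. If
  $7\deg I<q^3/8=g^3$, then $\phi$ is constant.

  It remains to see that $C_t\not\simeq C_0$ for $t\notin\FF_{q^2}$. An
  isomorphism fixes the only branch point $\infty$. It thus gives
  $\lambda\in K^*$, $\tau\in K$ and $u\in K[x]$ with
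  $f_t(\lambda x+\tau)+f_0(x)=u^2+u$. The coefficients $c_j$ of a polynomial
  $u^2+u$ satisfy $\sum_{i\geq0}c_{2^ik}^{1/2^i}=0$ for every odd $k$. For
  $k=5$ this reads $\lambda^5(\tau+t)^2=0$, so $\tau=t$. For $k=1$ it then
  reads $\lambda t^q+\lambda t^{1/q}=0$, so $t\in\FF_{q^2}$.
\end{proof}

\section{Conclusion}

In each odd characteristic, the exponent of $g$ in the degree needed to
classify and to reconstruct hyperelliptic curves is exactly $2$, and the same
holds for Mestre's conics. Three points are not settled here. Our lower bounds
use a large power of $p$ dividing $2g+1$, and we claim no optimality in
characteristic $0$ or for the other values of $g$. Our constants are far too
large for an implementation, so that genus $3$ in characteristic $5$ is
covered but still lacks a short list of invariants. Finally, in characteristic
$2$ the exponent is at least $3$, and we do not know its exact value.

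\end{document}
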